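\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Observability, Coordination and Learning in Bottleneck Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Vickrey's bottleneck model with $n$ identical agents. Each agent chooses when to join a first-come-first-served queue, and pays for waiting and for being served early or late. The equilibrium of the continuum model is classical, yet the standard day-to-day dynamics fail to converge to it. Why should a finite population play it?

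We show that the answer depends on whether the agents see the queue. (i) If they do, even with a small delay and a small error, then \emph{every} approximate correlated equilibrium has Vickrey's queue and Vickrey's cost, up to a polynomially small error. Hence all no-swap-regret dynamics converge to Vickrey's equilibrium, and with simple reservation-cost rules they need a number of days that is independent of $n$. (ii) If they do not, this fails in both directions. When lateness is expensive, private recommendations can remove almost all of the inefficiency, while the price of anarchy of coarse correlated equilibria is exactly $4+2\sqrt2$ rather than $2$.
\end{abstract}

\section{Introduction}

Vickrey's model of the morning rush hour \cite{vickrey} is the basis of the economic theory of traffic congestion. A continuum of commuters must pass one bottleneck, and all would like to pass it at the same moment. In equilibrium the queue grows and shrinks at just the rate that makes all times in the rush hour equally costly. With the usual piecewise linear penalties, the resulting cost is twice the optimum \cite{adl}.

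There are two reasons to doubt this prediction. The first is that real populations are finite, and today they watch the traffic before leaving. Such agents can react to each other, threaten each other, and take advice from an app. Babaioff and Oren \cite{bo} began the study of a finite population facing an observable queue. They considered a stylized game in which nobody can be early, proved that its symmetric stationary equilibria cost twice the optimum as $n$ grows, and asked how much of the loss comes from incentives and how much from the absence of coordination.

The second reason is that Vickrey's equilibrium seems hard to learn. The standard day-to-day adjustment processes fail to converge to it \cite{depalma,guo,iryo}, although observed traffic is fairly stable. Bar-Gera, Boyles and Ravner \cite{bbr} recently showed that heterogeneous preferences do not cure this. They single out as the key question whether the fault lies with the dynamics or with a simplifying assumption of the model.

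We address both doubts with one theorem. Once the agents see the queue, Vickrey's outcome is the only one that is consistent with correlated equilibrium, and therefore the only one at which agents without swap regret can settle. If they do not see it, very different outcomes are possible.

\xhdr{Our Model}
We use the queue of \cite{bo} with Vickrey's original preferences. There are $n$ agents, time is discrete, and serving one agent takes time $1/n$. An agent who enters at time $t$ and is served at time $x$ pays $\alpha(x-t)+s(x)$, where $s$ is a convex \emph{schedule cost}. The \emph{standard case} is $s(x)=\max\{-\beta x,\gamma x\}$ with $\beta<\alpha$. We write $\delta$ for the cost per agent in Vickrey's continuum equilibrium and $q^*(t)$ for its waiting time at time $t$. In the standard case $\delta=\beta\gamma/(\beta+\gamma)$, and the optimal cost per agent tends to $\delta/2$.

\xhdr{Solution Concept}
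We place no symmetry or stationarity restriction on strategies. Our main concept is $\eps$-correlated equilibrium: a mediator privately recommends a strategy to each agent, and no agent can gain more than $\eps$ by departing from it. This includes all Nash equilibria, even those that rest on non-credible threats. It also describes learning: if every agent has average swap regret at most $\eps$, then the play on a random day is an $\eps$-correlated equilibrium \cite{fv,hm,bm}. External regret corresponds in the same way to coarse correlated equilibrium.

\xhdr{Our Results}
Let $q_t$ be the waiting time at time $t$ in the finite game.

\begin{theorem}\label{thm:main}
Suppose that the agents observe the queue with delay $\ell$ and error $\nu$, and let $\xi=\eps+\ell+\nu+1/n$. In every $\eps$-correlated equilibrium, the expected cost of every agent is $\delta\pm O(\xi^{1/4})$, and
\[
\E\max_t|q_t-q^*(t)|=O(\xi^{1/8}).
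\]
\end{theorem}

Thus the best and the worst equilibria have the same limiting cost, and the whole loss is due to incentives: no coordination device can reduce it. Babaioff and Oren suspected that symmetric equilibria are the worst ones in their game. The theorem gives the asymptotic counterpart of this for Vickrey's preferences. It also covers general i.i.d.\ service times, and Nash equilibria of the game with an unobservable queue (Corollary~\ref{cor:ext}).

Theorem~\ref{thm:main} bounds the distance of the \emph{realized} queue from Vickrey's. So under any no-swap-regret dynamics the queue is close to $q^*$ on most individual days; it cannot just oscillate around it. Learning over all strategies may be slow, but a very small set of strategies suffices. An agent with \emph{reservation cost} $v$ enters as soon as the currently displayed cost of entering is at most $v$.

\begin{theorem}\label{thm:learn}
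For every $\eta>0$ there are a finite set $V$ of reservation costs and numbers $M_0,n_0$ with the following property. Suppose that $n\ge n_0$ agents play for $M\ge M_0$ days, each choosing from $V$ by the algorithm of Blum and Mansour \cite{bm}, which learns only from his own realized costs. Then the average over the days of $\E\max_t|q_t-q^*(t)|$ is at most $\eta$.
\end{theorem}

Neither $V$ nor $M_0$ depends on $n$, and any algorithm with small swap regret would do. We next show that observation is what drives these results. Both of the following theorems concern the standard case with an unobservable queue.

\begin{theorem}\label{thm:ce}
Fix $\alpha>\beta$ and $\eta>0$. If $\gamma$ is large enough, then for every $n$ there is an $O(1/n)$-correlated equilibrium whose cost per agent is at most $(1+\eta)\delta/2+O(1/n)$.
\end{theorem}

So an app that gives advice but hides the queue can nearly reach the optimum without tolls. If a camera is then pointed at the queue, the cost nearly doubles. On the other hand, learning without observation can be much worse than Vickrey's equilibrium.

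\begin{theorem}\label{thm:cce}
As $n\to\infty$, the price of anarchy of coarse correlated equilibria is at most $4+2\sqrt2\approx6.83$ for all $\alpha,\beta,\gamma$, and this constant is best possible.
\end{theorem}

Our convergence results are for identical agents, and they concern most days rather than every late day. We have not optimized the exponents in Theorem~\ref{thm:main}, and our bound on $M_0$ is exponential in a power of $1/\eta$.

\xhdr{Related Work}
Otsubo and Rapoport \cite{or} computed symmetric equilibria of a discrete Vickrey game numerically. The closest convergence theorem is due to Juneja and Shimkin \cite{js}. They showed that the Nash equilibrium of the finite concert queueing game converges to the fluid equilibrium of \cite{jjs}. Their queue is unobservable, service is exponential, and costs are linear with no penalty for early service. Sherzer and Kerner \cite{sk} add an earliness cost, and Haviv and Ravner \cite{hr} survey this literature. For route choice in networks of bottlenecks, without a choice of departure time, see \cite{osv}.

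Convergent day-to-day processes are known for specially designed adjustment rules. Jin \cite{jin} constructs such dynamics in the continuum model. Satsukawa, Wada and Iryo \cite{swi} prove that an atomic departure time game is weakly acyclic, so that suitably ordered better responses reach an approximate equilibrium. Our results assume only a regret bound, which every agent can secure on his own. They do not contradict the instability theorems, in which commuters fix their departure times in advance.

The idea that a mediator can use a small risk of lateness to keep agents on an efficient schedule is due to Rivera, Scarsini and Tomala \cite{rst}. They prove near-optimality of a correlated equilibrium in a discrete game with a large lump-sum penalty for missing a deadline. Theorem~\ref{thm:ce} carries this idea to Vickrey's model, where the penalty is proportional to the lateness and stays fixed as $n$ grows.

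Price of anarchy bounds for no-regret play go back to \cite{bhlr,roughgarden}. Our proofs treat the observable queue as a descending auction of service slots. They borrow randomized deviations from the smoothness analysis of auctions \cite{st}, and are in the spirit of the unraveling argument for correlated equilibria of first-price auctions \cite{fln}.

\xhdr{Paper Outline}
Section~\ref{sec:model} defines the game and proves the upper bound on equilibrium costs. Section~\ref{sec:warm} treats reservation costs as a warm-up and proves Theorem~\ref{thm:learn}. Section~\ref{sec:obs} proves Theorem~\ref{thm:main}, and Section~\ref{sec:unobs} proves Theorems~\ref{thm:ce} and~\ref{thm:cce}.

\section{Model and Preliminaries}\label{sec:model}

The \emph{steps} of the game are the multiples of $1/n$, starting at time $-5$. (The constant $5$ only serves to keep the horizon finite.) Step $t$ proceeds as follows:
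\begin{itemize}
\item The agents who are outside decide simultaneously whether to enter. At step $5$ they must enter.
\item Those who enter join the back of the queue in uniformly random order.
\item The agent at the front, if there is one, is served. We say that he takes \emph{slot} $t$.
\end{itemize}
Agent $i$, who enters at step $t_i$ and takes slot $x_i$, pays $G(t_i,x_i)$, where
\[
G(t,x)=\alpha(x-t)+s(x).
\]
The function $s$ is convex, vanishes only at $0$, is nonnegative, and has slopes in $[-\beta,\gamma]$, where $0<\beta<\alpha$. Put $h=\alpha-\beta$ and $H=\alpha+\gamma$, so that $G(t,\cdot)$ increases at a rate between $h$ and $H$. All costs are $O(1)$. The constants in $O(\cdot)$ depend only on $\alpha$ and $s$ (and on $\eta$ in Theorem~\ref{thm:ce}).

Let $nq_t$ be the number of agents in the queue at the start of step $t$, and let $A_t$ be the fraction of the agents who enter at step $t$. The first free slot is $D_t=t+q_t$, and the \emph{displayed cost} is $c_t=G(t,D_t)$. An agent who enters at step $t$ pays at least $c_t$, and
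\begin{equation}\label{eq:dyn}
D_{t+1/n}=\max\{D_t+A_t,\ t+1/n\}.
\end{equation}

There is a unique interval $[a,b]$ of length $1$ with $s(a)=s(b)$, and $\delta$ is this common value. We have $a<0<b$ and $\delta<\min\{\beta,\gamma\}$. Convexity gives
\begin{equation}\label{eq:convex}
s(t)\ge\delta+\delta(a-t)\quad\text{for }t\le a,\qquad s(x)\ge\delta-\gamma(b-x)\quad\text{for }x\le b.
\end{equation}
Vickrey's queue is defined by $G(t,t+q^*(t))=\delta$ on $[a,b]$ and $q^*=0$ elsewhere. It is a Lipschitz function. Computing the area of $\{(t,x):t\le x,\ G(t,x)\le\delta\}$ in two ways shows that $\int_a^b s+\alpha\int q^*=\delta$. In the finite game the slots are distinct, so in every play
\begin{equation}\label{eq:cost}
\frac1n\sum_iG(t_i,x_i)=\frac1n\sum_is(x_i)+\frac\alpha n\sum_tq_t\ \ge\ \int_a^bs+\frac\alpha n\sum_tq_t-O(1/n).
\end{equation}
The optimal cost per agent is thus $\int_a^bs\pm O(1/n)$, attained by entering one at a time.

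A strategy tells an agent whether to enter, given what he has observed. His observations may be any function of the past play and of the random moves of nature.

\begin{definition}
A distribution over strategy profiles is an \emph{$\eps$-correlated equilibrium} if no agent can lower his expected cost by more than $\eps$ by applying a (possibly random) map to the strategy drawn for him. It is an \emph{$\eps$-coarse correlated equilibrium} if this holds for constant maps.
\end{definition}

\begin{definition}\label{def:obs}
The queue is \emph{observed with delay $\ell$ and error $\nu$} if there are public readings $\hat q_t\ge0$, known to all agents by step $t+\ell$, with the following property. There is a random variable $Z$, determined by the drawn profile and by nature, such that $\E Z^2\le\nu^2$ and $|\hat q_t-q_t|\le Z$ for all $t$, both when all agents obey and when one agent deviates. Here $\ell$ is a multiple of $1/n$.
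\end{definition}

The agents may observe anything else in addition. The full observation of \cite{bo} has $\ell=\nu=0$. The queue is \emph{unobservable} if the agents observe nothing, so that a strategy is an entry step.

\subsection{Basic observations}

Fix an $\eps$-correlated equilibrium as in Theorem~\ref{thm:main}. We may assume that $\xi$ is smaller than a suitable constant, since otherwise the theorem is trivial. Let $\hat D_t=\max_{u\le t}(u+\hat q_u)$ and $\hat c_t=G(t,\hat D_t)$. Then $\hat D_t\ge t$ is nondecreasing. As $D_t$ is nondecreasing too, $|\hat D_t-D_t|\le Z$. Let $N_t$ be the fraction of agents who enter in steps $t,\dots,t+\ell$, so that $\sum_tN_t\le n\ell+1$.

\begin{observation}\label{obs:basic}
We have $\hat c_t\ge s(t)$, $\ |\hat c_t-c_t|\le HZ$ and $\hat c_t\ge\hat c_{t-1/n}-\alpha/n$. An agent who enters in one of the steps $t,\dots,t+\ell$ pays at most $\hat c_t+\gamma\ell+H(N_t+Z)$, even if he is not counted in $N_t$.
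\end{observation}
\begin{proof}
The first three bounds follow from the properties of $\hat D_t$ just listed. By \eqref{eq:dyn}, an agent who enters at $u\in[t,t+\ell]$ takes a slot no later than $\max\{D_t,u\}+N_t$. Finally, $G(u,\max\{D_t,u\})\le\max\{c_t,s(u)\}\le c_t+\gamma\ell$.
\end{proof}

An agent who watches the queue can guarantee Vickrey's cost, whatever the others do. He only has to randomize, so that they cannot all enter together with him. Let $L=\delta\sqrt\xi/2$. The \emph{safe strategy} draws $v$ uniformly from $[\delta+L,\delta+2L]$ and enters at step $\tau+\ell$, where $\tau$ is the first step with $\hat c_\tau\le v$.

\begin{lemma}\label{lem:safe}
The safe strategy never enters before $a-\sqrt\xi$. There is a constant $C_0$ such that for every drawn profile and moves of nature with $HZ\le L$, an agent who deviates to the safe strategy pays at most $\delta+C_0\sqrt\xi$ in expectation over $v$. Moreover, $\Pr[HZ>L]=O(\xi)$. In particular, the equilibrium cost of every agent is at most $\delta+O(\sqrt\xi)$.
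\end{lemma}
\begin{proof}
For $t<a-\sqrt\xi$ we have $\hat c_t\ge s(t)>\delta+2L$ by \eqref{eq:convex}, which proves the first statement.

Consider the play in which the agent stays outside until step $5$. It does not depend on $v$, and it agrees with the real play up to and including the decisions of the others at step $\tau+\ell$. The interval $[a,b]$ contains at least $n$ slots, so in this play some slot $t\in[a,b]$ is unused. There $c_t=s(t)\le\delta$, so $\hat c_t\le\delta+L\le v$. Hence $\tau\le b$.

The event $\tau=t$ requires $\hat c_t\le v<\hat c_{t-1/n}\le\hat c_t+\alpha/n$, so it has probability at most $\alpha/(nL)$. Therefore $\E_vN_\tau\le\alpha(\ell+1/n)/L=O(\sqrt\xi)$, and Observation~\ref{obs:basic} gives the bound on the cost. Finally, $\Pr[HZ>L]\le H^2\nu^2/L^2=O(\xi)$.
\end{proof}

It follows that the rush hour cannot start early. Let $Y$ be the fraction of agents whose slot is earlier than $a$.

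\begin{lemma}\label{lem:early}
$\E Y^2=O(\xi)$.
\end{lemma}
\begin{proof}
Let $r=\max\{1,2C_0/\delta\}\sqrt\xi$. Agent $i$ can obey unless he is told to enter at a step $t_i<a-r$, and in that case switch to the safe strategy. When he switches, obeying would have cost at least $\delta+\delta(a-t_i)$. If $HZ\le L$, switching costs at most $\delta+\delta r/2$. Hence
\begin{equation}\label{eq:early}
\E\big[(a-t_i)\mathbf 1\{t_i<a-r\}\big]=O(\xi).
\end{equation}
Let $Y'$ be the fraction of agents with $x_i<a-r$. These slots are distinct, $t_i\le x_i$ and $r\ge1/n$. So the average over $i$ of the variable in \eqref{eq:early} is at least $Y'^2/2$. As $Y\le Y'+r+1/n$, the lemma follows.
\end{proof}

What remains is to show that entering is never cheap. Define the \emph{deficit} of a play by
\[
\Delta=\max_t\,(\delta-c_t)^+.
\]

\begin{lemma}\label{lem:reduce}
Let $1/n\le\zeta=O(1)$. If $\E\Delta\le\zeta$ and every agent's expected cost is at most $\delta+\zeta$, then every agent's expected cost is at least $\delta-\zeta$, and $\E\max_t|q_t-q^*(t)|=O(\sqrt\zeta)$.
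\end{lemma}
\begin{proof}
Every agent pays at least $\delta-\Delta$. Also $q_t\ge q^*(t)-\Delta/h$ on $[a,b]$, and $q_t\ge q^*(t)$ elsewhere. By \eqref{eq:cost} and the identity preceding it, $\E\frac1n\sum_t(q_t-q^*(t))=O(\zeta)$. Together these give $\E\frac1n\sum_t(q_t-q^*(t))^+=O(\zeta)$. The difference $q_t-q^*(t)$ falls by $O(1/n)$ at most in each step. So if it reaches a value $z>0$, then $\frac1n\sum_t(q_t-q^*(t))^+=\Omega(z^2)$. Now apply Jensen's inequality.
\end{proof}

\section{Warm-up: Reservation Costs}\label{sec:warm}

In this section $\ell=\nu=0$, and the agents are restricted to reservation costs from the set $V$ of multiples of $m$ in $[0,3\alpha]$. An agent who chooses $v$ enters at the first step with $c_t\le v$, or at step $5$ if there is none. Deviations are restricted in the same way. Here we put $\xi=\eps+m+1/n$.

\begin{proposition}\label{prop:warm}
For small enough $\xi$, every $\eps$-correlated equilibrium of the restricted game satisfies $\E\max_t|q_t-q^*(t)|=O\big((\ln\frac1\xi)^{-1/4}\big)$.
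\end{proposition}

The idea is that the last agents pay about $\delta$. If the displayed cost ever drops well below $\delta$, they regret having waited. Other agents may profit from waiting for a still lower cost, and we offset this by an exponential weight on low thresholds.

\begin{proof}
We first check that the deviations of Section~\ref{sec:model} are available. Round the threshold of the safe strategy up to $V$. Then $\Pr[\tau=t]\le(\alpha/n+m)/L$, and the cost bound of Lemma~\ref{lem:safe} is unchanged. For Lemma~\ref{lem:early}, write $v'=\min\{v,s(-5)\}$, and replace every recommended $v$ with $v'>\delta+\delta r$ by the safe strategy. Obeying such a $v$ costs at least $v'-\alpha/n$, because $c_t$ falls by at most $\alpha/n$ per step. So, after enlarging $C_0$, the replacement gains at least $(v'-\delta)/2$. An agent who enters at $t_i<a$ has $v'\ge s(t_i)\ge\delta+\delta(a-t_i)$. Thus \eqref{eq:early} still holds, and $\E Y=O(\sqrt\xi)$.

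Let $\kappa=\ln(1/\xi)/(4\delta)$. Consider the deviation that draws $z\in[0,\delta]$ with density proportional to $e^{\kappa z}$, rounds $\delta-z$ up to a point $u(z)\in V$, and replaces $v$ by $\max\{v,u(z)\}$. It can only make the agent enter earlier, so we can evaluate it on the obedient play.

Let $\tau(z)$ be the first step with $c_t\le u(z)$. Let $\Delta_i=\max_{t\le t_i}(\delta-c_t)^+$ and $d_i=\delta-G(t_i,x_i)\le\Delta_i$. If $z<\Delta_i$, agent $i$ enters at $\tau(z)$ and gains at least $z-d_i-m-HA_{\tau(z)}$. If $z>\Delta_i+m$, nothing changes for him. Each step equals $\tau(z)$ for a set of $z$ of measure at most $\alpha/n+m$, and $\sum_tA_t=1$. The equilibrium condition therefore gives
\begin{equation}\label{eq:warm}
\E\ \frac1n\sum_i\int_0^{\Delta_i}e^{\kappa z}(z-d_i)\,dz=O(\xi e^{\kappa\delta}).
\end{equation}

Since $d_i\le\Delta_i\le\Delta$, each integral is at least $-e^{\kappa\Delta}/\kappa^2$. Call agent $i$ \emph{last} if $x_i\ge b-\Delta/(2\gamma)$. The fraction of last agents is at least $\Delta/(2\gamma)-Y-1/n$. By \eqref{eq:convex} a last agent has $d_i\le\Delta/2$. After his entry $D_t>x_i$, so $\delta-c_t\le\Delta/2$. Hence $\Delta_i=\Delta$, and his integral is at least $e^{\kappa\Delta}(\Delta/(2\kappa)-1/\kappa^2)$. Substituting in \eqref{eq:warm},
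\[
\E\Big[e^{\kappa\Delta}\Big(\frac{\kappa\Delta^2}{4\gamma}-1\Big)\Big]=O\big(\kappa^2e^{\kappa\delta}\sqrt\xi\big)=O(1).
\]
With $z_0=\sqrt{8\gamma/\kappa}$, the variable on the left is at least $e^{\kappa\Delta}-2e^{\kappa z_0}$. By Jensen's inequality, $\E\Delta\le z_0+O(1/\kappa)=O(\kappa^{-1/2})$. Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:learn}]
Blum and Mansour \cite{bm} give an algorithm for bounded costs that observes only the cost of the action played and has the following guarantee. Over $M$ days, the expected average gain from any fixed map $V\to V$ is $O(\sqrt{|V|^3\ln|V|/M})$. So the profile played on a uniformly random day is an $\eps$-correlated equilibrium with this value of $\eps$. Choose $\xi$ for which Proposition~\ref{prop:warm} gives error at most $\eta$. Then choose $m$, $n_0$ and $M_0$ so that each of $m$, $1/n$ and $\eps$ is at most $\xi/3$.
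\end{proof}

\section{Bounds on Equilibria with an Observable Queue}\label{sec:obs}

We return to unrestricted strategies and to $\xi=\eps+\ell+\nu+1/n$. By Lemmas~\ref{lem:safe} and~\ref{lem:reduce}, Theorem~\ref{thm:main} follows from the next proposition.

\begin{proposition}\label{prop:deficit}
In every $\eps$-correlated equilibrium, $\E\Delta=O(\xi^{1/4})$.
\end{proposition}

To avoid the exponential weights of the warm-up, the deviating agent will demand a saving that is roughly proportional to the number of slots left before $b$. With such thresholds, the gain from entering early and the value of the savings given up can be compared exactly. There is one danger: a crowd that enters at once uses up slots, and so might itself trigger the deviation. We first construct an index for which this cannot happen.

\subsection{An Index for Entering Early}

Let $\mu=\xi^{1/4}$. For $x\ge t$ define the \emph{saving} $d(t,x)=(\delta-\mu-G(t,x))^+$. Since $G(t,x)\ge\max\{s(t),s(x)\}$, whenever $d(t,x)>0$ we have $t,x\in(a,b)$ and
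\begin{equation}\label{eq:saving}
\mu+d(t,x)\le\delta-s(x)\le s'_-(b)\,(b-x)\le\gamma(b-x),
\end{equation}
where $s'_-$ is the left derivative. Choose a constant $\rho>0$ such that $\alpha+s'_-(x)\ge s'_-(b)$ on $[b-\rho,b]$. Put $K=1/(h\rho)$ and $\psi(d)=e^{Kd}-1$. The \emph{index} is
\[
I(t,x)=\frac{\psi(d(t,x))}{b-x}\quad\text{if }d(t,x)>0,\qquad I(t,x)=0\quad\text{otherwise}.
\]

\begin{claim}\label{clm:index}
The index is at most $\Theta=\gamma\psi'(\delta)$ and is nonincreasing in $x$. Moreover, $I(t,x)\le I(t-1/n,x)+O(1/(n\mu))$.
\end{claim}
\begin{proof}
The first bound follows from $\psi(d)\le d\,\psi'(\delta)$ and \eqref{eq:saving}. The index is continuous in $x$. Where $d=d(t,x)>0$, its derivative in $x$ has the sign of
\[
\psi(d)/\psi'(d)-(\alpha+s'(x))(b-x).
\]
The first term is at most $\min\{d,1/K\}$. If $b-x\le\rho$, the second term is at least $d$ by \eqref{eq:saving}. Otherwise it is at least $h\rho=1/K$. For the last statement, $d(t,x)\le d(t-1/n,x)+\alpha/n$, and $b-x\ge\mu/\gamma$ whenever $d(t,x)>0$.
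\end{proof}

Let $\Lambda_t=\max_{u\le t}I(u,\hat D_u)$. It starts at $0$, and as $\hat D_t$ is nondecreasing, Claim~\ref{clm:index} gives
\begin{equation}\label{eq:incr}
\Lambda_t-\Lambda_{t-1/n}=O(1/(n\mu)).
\end{equation}
Define $B(\theta,y)=\ln(1+\theta y)/K$. For $\theta>0$ and $x<b$, we have $I(t,x)\ge\theta$ if and only if $d(t,x)\ge B(\theta,b-x)$.

\subsection{A Lower Bound on the Displayed Cost}

\begin{proof}[Proof of Proposition~\ref{prop:deficit}]
For $\theta\in(0,\Theta]$ let $\tau=\tau(\theta)$ be the first step with $\Lambda_t\ge\theta$. Consider the deviation in which an agent obeys, except that he enters at step $\tau+\ell$ if he is still outside. If there is no such $\tau$, he just obeys. The deviation does not affect anyone before he enters, so we evaluate it on the obedient play. Let $\Gamma(\theta)$ be its gain, averaged over the identity of the deviator. The equilibrium condition gives
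\begin{equation}\label{eq:eqm}
\E\int_0^\Theta\theta\,\Gamma(\theta)\,d\theta\le\eps\Theta^2/2.
\end{equation}
We bound the integral from below on every play. Put $d^*=\max_td(t,\hat D_t)$.

\emph{The gain for one threshold.} Let $y(\theta)=b-\hat D_{\tau(\theta)}\in(0,1)$, and let $R(\theta)$ be the set of agents with $t_i\ge\tau(\theta)$. If $\tau(\theta)$ does not exist, put $y(\theta)=0$, $R(\theta)=\emptyset$ and $N_\tau=0$. The function $y$ is nonincreasing.

Agents outside $R(\theta)$ are unaffected. They hold distinct slots before $D_\tau\le\hat D_\tau+Z$, so $|R(\theta)|/n\ge y(\theta)-Y-Z-1/n$. By Observation~\ref{obs:basic}, an agent $i\in R(\theta)$ who deviates pays at most
\[
\delta-\mu-d(\tau,\hat D_\tau)+\gamma\ell+H(N_\tau+Z).
\]
If he obeys, he pays at least $\delta-\mu-d(t_i,\hat x_i)-HZ$, where $\hat x_i=x_i+Z\ge\hat D_{t_i}$. Since $B(\theta,y(\theta))\le d(\tau,\hat D_\tau)\le d^*$, we obtain
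\begin{equation}\label{eq:gain}
\Gamma(\theta)\ \ge\ y(\theta)B(\theta,y(\theta))-\frac1n\sum_{i\in R(\theta)}d(t_i,\hat x_i)-Yd^*-O(\ell+Z+1/n+N_\tau).
\end{equation}
We integrate the terms of \eqref{eq:gain} against $\theta\,d\theta$. For $y\in(0,1)$ let $\lambda(y)=\sup\{\theta:y(\theta)\ge y\}$, with $\sup\emptyset=0$. This function is nonincreasing as well.

\emph{The savings obtained.} As $B$ depends only on the product $\theta y$, we have $\partial_y(yB)=\partial_\theta(\theta B)$. By Fubini's theorem and integration by parts,
\begin{align}
\int_0^\Theta\theta\,y(\theta)B(\theta,y(\theta))\,d\theta
&=\int_0^1\!\!\int_0^{\lambda(y)}\theta\,\partial_\theta(\theta B)\,d\theta\,dy\nonumber\\
&=\int_0^1\Big[\lambda(y)^2B(\lambda(y),y)-\int_0^{\lambda(y)}\theta B(\theta,y)\,d\theta\Big]dy.\label{eq:got}
\end{align}

\emph{The savings given up.} Take an agent with $d(t_i,\hat x_i)>0$, and let $y_i=b-\hat x_i\in(0,1)$. He belongs to $R(\theta)$ exactly when $\theta\le\Lambda_{t_i}$. For such $\theta$ we have $y(\theta)\ge b-\hat D_{t_i}\ge y_i$. Together with Claim~\ref{clm:index}, this gives
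\[
I(t_i,\hat x_i)\le I(t_i,\hat D_{t_i})\le\Lambda_{t_i}\le\lambda(y_i).
\]
Hence $d(t_i,\hat x_i)\le B(\lambda(y_i),y_i)$, and his contribution to the integral is at most $\frac1{2n}\lambda(y_i)^2B(\lambda(y_i),y_i)$. The points $y_i$ are at least $1/n$ apart. On $(y_i-1/n,y_i]$ we have $\lambda(y)\ge\lambda(y_i)$, and $B$ is Lipschitz in $y$. Therefore
\begin{equation}\label{eq:lost}
\int_0^\Theta\frac\theta n\sum_{i\in R(\theta)}d(t_i,\hat x_i)\,d\theta\le\int_0^1\tfrac12\lambda(y)^2B(\lambda(y),y)\,dy+O(1/n).
\end{equation}

\emph{The difference.} We have $\partial_\theta B\ge y/(K(1+\Theta))$. So, up to $O(1/n)$, \eqref{eq:got} exceeds \eqref{eq:lost} by at least
\[
\int_0^1\!\!\int_0^{\lambda(y)}\theta\,\big(B(\lambda(y),y)-B(\theta,y)\big)\,d\theta\,dy\ \ge\ \frac1{6K(1+\Theta)}\int_0^1y\,\lambda(y)^3\,dy.
\]
Suppose that $d^*>0$ is attained at step $t$, and let $y_0=b-\hat D_t<1$. For $y\le y_0$ we have $\lambda(y)\ge I(t,\hat D_t)\ge Kd^*/y_0$. Thus the last integral is at least $(Kd^*)^3/2$.

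\emph{The crowd entering with the deviator.} By \eqref{eq:incr},
\[
\int_0^\Theta N_{\tau(\theta)}\,d\theta=\sum_tN_t(\Lambda_t-\Lambda_{t-1/n})=O(\xi/\mu)=O(\xi^{3/4}).
\]

Now take expectations, and let $X=(\E (d^*)^3)^{1/3}$. By Lemma~\ref{lem:early} and Cauchy--Schwarz, $\E[Yd^*]=O(\sqrt\xi\,X)$. So \eqref{eq:eqm} yields $X^3=O(\xi^{3/4}+\sqrt\xi\,X)$, which implies $X=O(\xi^{1/4})$. Finally, $\Delta\le\mu+d^*+HZ$.
\end{proof}

The deviations used for Theorem~\ref{thm:main} never look at future recommendations. The theorem therefore also holds for a mediator who reveals his advice one step at a time, as in \cite{vsf}. Since we allowed errors in the readings, it also covers two settings that look different. The proof is in Appendix~\ref{app:ext}.

\begin{corollary}\label{cor:ext}
The conclusions of Theorem~\ref{thm:main} hold with $\xi=\eps+n^{-1/2}$ in the following cases:
\begin{enumerate}
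\item The queue is unobservable and the agents play an $\eps$-Nash equilibrium.
\item The service times are i.i.d.\ with mean $1/n$ and variance at most $\sigma^2/n^2$. Either the agents observe the number waiting and play an $\eps$-correlated equilibrium, or they observe nothing and play an $\eps$-Nash equilibrium. Here the constants also depend on $\sigma$.
\end{enumerate}
\end{corollary}

\section{Bounds on Equilibria with an Unobservable Queue}\label{sec:unobs}

In this section $s(x)=\max\{-\beta x,\gamma x\}$ and the queue is unobservable. It is convenient to describe recommendations in the continuum and then round them.

A \emph{state} is a probability measure $F$ on entry times in $[-4.5,0]$. Its queue and its displayed cost are
\[
q(t)=\sup_{u\le t}\big(F([u,t))-(t-u)\big),\qquad c(t)=G(t,t+q(t)).
\]
If $T$ is the quantile function of $F$, then the agent of rank $U\in(0,1)$ is served at time $X(U)=\sup_{U'\le U}(T(U')+U-U')$. The cost of the state is $\int_0^1G(T(U),X(U))\,dU$. If $F$ has a density $f$, this equals $\int fc$. In that case, wherever $q>0$, the slope $c'$ is $hf-\alpha$ if $t+q(t)<0$ and $Hf-\alpha$ if $t+q(t)>0$.

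To \emph{round} a distribution over states, draw a state and an independent uniform $\omega\in(0,1)$. Deal the ranks $(j+\omega)/n$, for $0\le j<n$, to the agents at random. The agent of rank $U$ is told to enter at $T(U)$ rounded down to a step. Each agent's rank is uniform and independent of the state. We prove the following in Appendix~\ref{app:round}.

\begin{lemma}\label{lem:round}
After rounding, the expected cost of an obedient agent is within $O(1/n)$ of the expected cost of the state. An agent who instead enters at step $t$ pays at least $c(t)-O(1/n)$ in every realization.
\end{lemma}

\subsection{A Nearly Optimal Correlated Equilibrium}

On most days the mediator will send the agents at a rate close to the capacity during $[-1,0]$. Each of them would then like to leave later. To deter this, on rare days the mediator wastes a little capacity at the start and then builds a queue that reaches past the deadline. The agents who build this queue must not recognize such a day, and the first agents must not want to skip the initial period. One more rare state takes care of the latter.

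\begin{proof}[Proof of Theorem~\ref{thm:ce}]
Let $\bar g=\alpha/h>1$ and $\phi=1/(4\bar g)$. Split $[-1,0]$ into consecutive windows $J_1,\dots,J_k$, where $J_3,\dots,J_k$ have length $\lambda$ and $J_1,J_2$ have length $\theta=2\phi\lambda$. We first fix $k$ large, so that $\lambda$ and $\theta$ are small, and then let $\gamma\to\infty$.

\emph{The states.} There are states $0$, $*$ and $j\in\{3,\dots,k\}$, with the following entry rates:
\[
\begin{array}{c|ccccc}
\text{state}&J_1&J_2&J_3,\dots,J_{j-1}&J_j&J_{j+1},\dots,J_k\\\hline
0&g_1&g_2&g&g&g\\
{*}&2/(3\theta)&1/(3\theta)&0&0&0\\
j&1/2&r_j&2\phi&\phi&0
\end{array}
\]
The rates $g_1,g_2$ will be close to $\bar g$. The rates $g$ and $r_j$ make the total mass $1$, so $1/2<g<1$ and $1/2<r_j\theta<1$.

In states $0$ and $*$ the queue is positive on $(-1,0)$ and nobody is late. In state $j$ the queue is empty on $J_1$, where capacity $\theta/2=\phi\lambda$ is wasted. From then on it is positive until time $\phi\lambda$, and the late agents are exactly those who enter in $J_j$. Write $f_\sigma(i)$ and $c'_\sigma(i)$ for the entry rate and the slope of $c$ on $J_i$ in state $\sigma$. Then $c'_\sigma(i)=hf_\sigma(i)-\alpha$, with the exceptions $c_j'(1)=-\beta$ and $c'_j(j)=H\phi-\alpha$.

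The probabilities of the states are proportional to
\[
w_0=1,\qquad w_j=\pi_j/\gamma,\qquad w_*=13W,\quad\text{where }W=\textstyle\sum_{j\ge3}w_j.
\]
For an agent sent in $J_i$, the slope on $J_j$ of his conditional expected cost is proportional to
\[
P(i,j)=\sum_\sigma w_\sigma f_\sigma(i)c'_\sigma(j).
\]
Before time $-1$ this cost decreases. After time $0$ it increases for large $\gamma$, since the slope is $\gamma$ in state $0$ and at least $-\alpha$ in the others. So obeying is optimal if $P(j,j)=0$ for all $j$, and $P(i,j)$ is positive for $i<j$ and negative for $i>j$.

\emph{The equalities.} The $k$ equations $P(j,j)=0$ are smooth in the unknowns $g_1,g_2,\pi_3,\dots,\pi_k$ and in the parameter $1/\gamma$. At $1/\gamma=0$ they read
\[
g_j(hg_j-\alpha)=0\quad(j=1,2),\qquad g(hg-\alpha)+\pi_j\phi^2=0\quad(j\ge3).
\]
They have the solution $g_1=g_2=\bar g$, $\ \pi_j=g(\alpha-hg)/\phi^2\in(0,\alpha/\phi^2)$. The Jacobian there is triangular with diagonal $(\alpha,\alpha,\phi^2,\dots,\phi^2)$. By the implicit function theorem there is a solution for all large $\gamma$, and it converges to this one.

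\emph{The inequalities.} Let $L_\sigma(i)=f_\sigma(i)/f_0(i)$. Since $P(j,j)=0$, the sign of $P(i,j)$ is that of
\[
Q(i,j)=\frac{P(i,j)}{f_0(i)}-\frac{P(j,j)}{f_0(j)}=\sum_{\sigma\ne0}w_\sigma c'_\sigma(j)\big(L_\sigma(i)-L_\sigma(j)\big).
\]
It suffices to obtain strict inequalities in the limit $\gamma\to\infty$. As $\theta$ is small, $c_*'(1),c_*'(2)\ge h/(4\theta)$, and $0<c'_j(2)\le h/\theta$ for $j\ge3$.
\begin{itemize}
\item For $j\ge3$, $\ Q(i,j)\to\pi_j\phi\,(L_j(i)-\phi/g)$. For $i>j$ we have $L_j(i)=0$. For $i<j$, the limit of $L_j(i)$ is $1/(2\bar g)$, $r_j/\bar g$ or $2\phi/g$, and each of these exceeds $\phi/g$.
\item For $j=2$ and $i\ge3$, every term of $Q(i,2)$ is negative, because $L_\sigma(i)<1<L_\sigma(2)$.
\item For $j=2$ and $i=1$, $\ \lim Q(1,2)/W\ge13\cdot\frac h{4\theta}\cdot\frac1{3\theta\bar g}-\frac h\theta\cdot\frac1{\theta\bar g}>0$.
\item For $j=1$ and $i\ge2$, $\ \lim Q(i,1)/W\le-13\cdot\frac h{4\theta}\cdot\frac1{3\theta\bar g}+\frac\beta{2\bar g}<0$.
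\end{itemize}
Thus no map from recommended times to entry times lowers the expected value of $c$. By Lemma~\ref{lem:round}, the rounded distribution is an $O(1/n)$-correlated equilibrium.

\emph{The cost.} In state $0$ the queue is $O(\theta)$, so the cost is $\beta/2+O(\theta)$, with constants independent of $\gamma$ and $k$. The other states have total probability tending to $0$, and in each of them waiting and earliness cost at most $\alpha+\beta$. Lateness contributes at most $\sum_jw_j\gamma(\phi\lambda)^2/2\le\alpha\lambda/2$. So the limiting cost as $\gamma\to\infty$ is at most $\beta/2+O(1/k)$, while $\delta/2\to\beta/2$. Taking $k$ large proves the theorem.
\end{proof}

\subsection{Tight Bounds for Coarse Correlated Equilibria}

Theorem~\ref{thm:cce} follows from the next two propositions. The second part of the first one also shows that a large $\gamma$ is necessary in Theorem~\ref{thm:ce}.

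\begin{proposition}\label{prop:cceub}
Let $\bar c$ be the average cost in an $\eps$-coarse correlated equilibrium, let $\xi=\eps+1/n$, and let $\kappa=\sqrt{\gamma/(\alpha+\gamma)}$. Then $\bar c\le(2+\sqrt2)\delta+O(\xi)$, and
\[
\frac\delta{1+\kappa}-O(\xi)\le\bar c\le\frac\delta{1-\kappa}+O(\xi).
\]
\end{proposition}
\begin{proof}
An agent who deviates to step $t$ waits for a time $w\le\min\{1,q_{t+1/n}+1/n\}$, where $q$ is the queue of the obedient play. He pays at most $s(t)+Hw$. If $t\le a$, then $t+w\le b$, so $s(t+w)\le s(t)$ and he pays at most $s(t)+\alpha w$. Hence
\begin{equation}\label{eq:cce}
\alpha\,\E q_{t+1/n}\ge\begin{cases}\bar c-s(t)-O(\xi)&\text{for }t\le a,\\ \frac\alpha H(\bar c-s(t))-O(\xi)&\text{for all }t\le5.\end{cases}
\end{equation}

For the first bound we may assume $\bar c\ge\delta$. Let $u=\gamma/(\beta+\gamma)=\delta/\beta$. Since $\alpha>\beta$, we have $\alpha/H\ge1-u$. Use the first line of \eqref{eq:cce} on $[a-(1+\sqrt2)u,a]$ and the second on $[a,b]$. Then \eqref{eq:cost} gives
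\[
\bar c\ge\frac\delta2+u\Big((1+\sqrt2)(\bar c-\delta)-\frac{(1+\sqrt2)^2}2\,\delta\Big)+(1-u)\Big(\bar c-\frac\delta2\Big)-O(\xi).
\]
This simplifies to $\sqrt2\,\bar c\le(2+2\sqrt2)\delta+O(\xi)$.

In particular, for small $\xi$ the set $\{t:s(t)\le\bar c\}$ lies in $[-4,4]$. Using the second line of \eqref{eq:cce} on this set gives $\bar c\ge\delta/2+(1-\kappa^2)\bar c^2/(2\delta)-O(\xi)$. The corresponding quadratic has the two simple roots $\delta/(1\pm\kappa)$.
\end{proof}

\begin{proposition}
For every $z\in(1,2+\sqrt2)$ and $\eta>0$ there are $\alpha,\beta,\gamma$ such that, for all large $n$, some exact coarse correlated equilibrium has a ratio to the optimum within $\eta$ of $1+(z-1)^2$.
\end{proposition}
\begin{proof}
Take $\beta=1$ and a small $w>0$. We use three kinds of states:
\begin{itemize}
\item For each $u\in[-z-w,-1+w]$, a state with rate $1$ on $[u-1+w,u)$ and an atom of mass $w$ at $u$. These states have probability density $2(z+u+w)/(hw^2)$.
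\item With probability $2z/(\gamma w)$, a state in which everyone enters at time $-1+w/2$.
\item With the remaining probability, the state with rate $1$ on $[-1,0]$.
\end{itemize}
We let $\gamma\to\infty$ and then $\alpha\to\infty$, so the last state has probability tending to $1$.

We claim that $\E c(t)\ge z$ for all $t$. For $t\le-z$ this holds because $c(t)\ge s(t)$. For $-z\le t\le-1+w$, the states of the first kind with $u\in[t-w,t)$ have $q(t)=w-(t-u)$ and density at least $2(z+t)/(hw^2)$. So $h\,\E q(t)\ge z+t$, and $\E c(t)\ge s(t)+h\,\E q(t)\ge z$. For $t>-1+w$, the second state has $c(t)\ge\gamma w/2$, which suffices.

The states of the first kind have total probability $(z-1+2w)^2/(hw^2)$. Each has waiting cost $\alpha w^2/2$ and schedule cost at most $5$. The second state costs at most $\alpha+1+\gamma w^2/8$, of which $\gamma w^2/8$ is for lateness. So the expected cost tends to
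\[
\frac12+\frac{(z-1+2w)^2}2+\frac{zw}4.
\]
For small $w$ this is close to $(1+(z-1)^2)/2$, which is strictly less than $z$. By Lemma~\ref{lem:round}, the rounded distribution is then an exact coarse correlated equilibrium for all large $n$. Finally, $\delta/2\to1/2$.
\end{proof}

As $z\to2+\sqrt2$ this ratio tends to $4+2\sqrt2$, matching Proposition~\ref{prop:cceub}.

\appendix

\section{Proof of Corollary~\ref{cor:ext}}\label{app:ext}

\emph{Part 1.} Let $F_t$ be the fraction of agents who enter before step $t$. By \eqref{eq:dyn},
\[
q_t=\max_{u\le t}\big(F_t-F_u-(t-u)\big).
\]
Define $\hat q_t$ by the same formula with $\E F$ in place of $F$. These readings are deterministic, so the agents know them without observing anything. A single deviation changes $F_t-F_u$ by at most $1/n$. So Definition~\ref{def:obs} holds with $\ell=0$ and $Z=2\max_t|F_t-\E F_t|+1/n$, where $F$ refers to the obedient play.

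The entry steps are independent. By symmetrization with independent random signs $\epsilon_i$,
\[
\E\max_t|F_t-\E F_t|^2\le\frac4{n^2}\,\E\max_t\Big|\sum_i\epsilon_i\mathbf 1\{t_i<t\}\Big|^2\le\frac{16}n.
\]
The last step is Doob's inequality, applied after conditioning on the entry steps and sorting them. Thus $\nu=O(n^{-1/2})$.

\emph{Part 2.} Agents still enter at steps, the server works in continuous time, and $x_i$ is the time at which agent $i$ starts service. Let $S_j$ be the sum of the first $j$ service times, with $S_0=0$, and let $W=\max_j|S_j-j/n|$. By Doob's inequality, $\E W^2\le4\sigma^2/n$.

Number the agents in order of entry. The $j$th one starts service at $\max_{k\le j}(t_k+S_{j-1}-S_{k-1})$. For any entry steps, this is within $2W$ of his slot in the deterministic queue with the same entries. So the costs in the two systems differ by at most $2HW$. The numbers waiting differ by at most $4Wn+1$, since the deterministic slots are $1/n$ apart.

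Regard the agents' observations as signals in the deterministic game. An $\eps$-equilibrium then becomes an $(\eps+O(n^{-1/2}))$-equilibrium of that game. If the number waiting is observed, it provides readings with $Z=4W+1/n$, and Theorem~\ref{thm:main} applies. Otherwise Part~1 applies. The same two estimates transfer the conclusions back to the random system. \qed

\section{Proof of Lemma~\ref{lem:round}}\label{app:round}

The total cost does not depend on the order of the agents who enter in the same step, so order them by rank. Let $U_j=(j+\omega)/n$, and let $t_j$ be $T(U_j)$ rounded down. The agent of rank $U_j$ takes the slot $\max_{k\le j}(t_k+U_j-U_k)$, which is at most $X(U_j)$. It is also at least $X(U_j)-2/n$: given $U'\le U_j$, use the smallest $U_k\ge U'$. So he pays $G(T(U_j),X(U_j))\pm O(1/n)$. Averaging over $j$, $\omega$ and the state proves the first statement, as the agents are treated symmetrically.

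For the second statement, fix a step $t$ and a real $u\le t$. At least $nF([u,t))-2$ agents other than the deviator have $T(U)\in[u,t)$. They enter at steps in $(u-1/n,t)$, and at most $n(t-u)+1$ of them are served before $t$. So the deviator waits at least $q(t)-3/n$, and pays at least $c(t)-3H/n$. \qed

\end{document}
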